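\documentclass[10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spin}{\mathcal{S}^{\mathsf{pin}}}
\newcommand{\Ch}{\mathsf{Ch}_k}
\newcommand{\CSurf}{\mathcal{C}\text{-}\mathsf{Surf}}
\newcommand{\CSurfc}{\mathcal{C}\text{-}\mathsf{Surf}^{\mathsf{c}}}
\newcommand{\mfc}{\mathfrak{F}_{\mathcal{C}}}
\newcommand{\block}{\mathsf{B}_{\mathcal{C}}^{\Sigma,\Gamma}}
\newcommand{\lint}{\int_{\mathbb{L}}}
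\newcommand{\bF}{\mathbb{F}}

\title{\Large Differential Graded Modular Functors\\ from Configurations of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
By a theorem of Schweigert and Woike, every modular category has a modular functor with values in chain complexes, and its values are computed by marked blocks. We give a short proof. We place a projective resolution of the monoidal unit at finitely many points of a surface, evaluate Lyubashenko's vector space valued functor, and take chains over a contractible space of such configurations. Excision and the comparison with marked blocks follow from one commutative square. The construction also gives homotopy coherent actions of diffeomorphism groups. Finally, the statement needs care for the closed sphere and the closed torus: there, and only there, the excision map cannot in general be the obvious one.
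\end{abstract}

\tableofcontents

\section{Introduction and summary}

A \emph{modular category} $\cC$ is a finite ribbon category with non-degenerate braiding. It need not be semisimple. Lyubashenko \cite{Ly} attached to $\cC$ a system $V$ of projective mapping class group representations that is compatible with sewing. Schweigert and Woike \cite[Theorem~3.6]{SW} lifted this system to chain complexes, with sewing governed by homotopy coends. We give a new proof of their result.

\begin{maintheorem}[Theorem~\ref{thmmain}]
A modular category $\cC$ canonically determines a modular functor
\[ \mfc:\CSurfc\longrightarrow\Ch . \]
Each marking $\Gamma$ of an extended surface $\Sigma$ with projective boundary label $X$ determines an equivalence $\block(X)\simeq\mfc(\Sigma,X)$ with the marked block.
\end{maintheorem}

The difficulty lies in closed surfaces. If every component has a boundary, then $V$ already satisfies excision with respect to homotopy coends (Proposition~\ref{propbordered}). We therefore create boundary, in three steps.
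\begin{enumerate}
\item Remove discs around a finite set $S$ of points that meets every component, label the new circles by a projective resolution $Q\to I$ of the unit, and apply $V$. Forgetting a point gives a quasi-isomorphism as long as another point remains in its component.
\item Let the points move and be forgotten. The resulting space $E(\Sigma)$ is contractible (Theorem~\ref{thmcontractible}).
\item Take chains on $E(\Sigma)$ with coefficients in the complexes from the first step. The result $F(\Sigma,X)$ is natural in $\Sigma$, and any single $S$ computes it. Using the same $S$ before and after a sewing proves excision.
\end{enumerate}
To obtain $\mfc$ from $F$, we divide by the identity component of the diffeomorphism group. For the closed sphere and the closed torus that group is not contractible, and we pass to homology instead.

The proof in \cite{SW} enlarges the Lego-Teichm\"uller game by colored markings, shows that an $\infty$-categorical localization is contractible, checks the relations among the moves, glues by Grothendieck constructions and takes a homotopy Kan extension. The anomaly is then treated separately. None of these steps occurs here, and we use no result of \cite{SW}. Apart from textbook material we quote two classical theorems. One is the existence of $V$, a statement about vector spaces that \cite{SW} also imports, through \cite{BK,FS}. The other is the Earle-Eells theorem, which is needed only to pass from $F$ to $\mfc$.

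\subparagraph{The meaning of excision.}
In \cite[Section~3.2]{SW} the sewing maps are said to induce a map out of a homotopy coend, which is required to be an equivalence. They prescribe this map in simplicial degree zero, and the literal reading is to extend it by zero. We prove excision in this literal sense for every sewing that does not create a closed sphere or torus. \emph{For each of these two surfaces the literal statement is false in general}, whatever construction is used (Proposition~\ref{propsharp}). There are two ways to repair it: allow the excision map to have higher components, or keep diffeomorphisms in place of mapping classes. We prove the theorem in both forms (Theorems~\ref{thmmain} and~\ref{thmdiff}).

\subparagraph{Relation to earlier work.}
\begin{itemize}
\item The idea of inserting a projective resolution of the unit at one auxiliary boundary circle is due to Lentner, Mierach, Schweigert and Sommerh\"auser \cite{LMSS}, who obtain mapping class group actions on Ext groups. We use all configurations at once in order to get coherence.
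\item Czenky and Negron \cite{CN} and Negron \cite{Ne} construct field theories for surfaces with points labeled by complexes. In \cite{Ne} every component carries such a point, and the points are removed after passing to homotopy categories.
\item Theorem~\ref{thmcontractible} is a variant of the contractibility of the Ran space \cite[Section~3.4]{BD}, \cite[Section~5.5.1]{Lu}. Resolving a closed surface by removing discs is also a standard method in homological stability \cite{RW}.
\item Proposition~\ref{propbordered} is essentially contained in \cite[Section~2]{SW}, where it is deduced from \cite{SW0}. We give a direct proof.
\item M\"uller and Woike \cite{MW} observed that diffeomorphisms of the torus isotopic to the identity act non-trivially, in the homotopy coherent sense, on Hochschild complexes. This phenomenon underlies Proposition~\ref{propsharp}.
\end{itemize}

\subparagraph{Conventions.}
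The field $k$ is algebraically closed, of any characteristic, and $\cC$ is a small modular category over $k$. We write $\cA$ for its full subcategory of projective objects and $\bF=\int^{Y\in\cC}Y\otimes Y^\vee$ for its canonical coend. The tensor product of $\cC$ is exact. The projective objects coincide with the injective ones, and they are closed under duals and under tensoring with arbitrary objects.

As in \cite{SW}, an \emph{equivalence} is a quasi-isomorphism or a zigzag of such, and the structure maps of a symmetric monoidal functor to $\Ch$ need only be quasi-isomorphisms. An equivalence is \emph{canonical} if its class in the derived category involves no choices. Multicomplexes are totalized with the Koszul sign rule.

\section{Marked blocks}

In this section we recall the vector space valued theory and prove excision for surfaces with boundary.

\subsection{Conventions on surfaces and homotopy coends}

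An \emph{extended surface} is a compact oriented smooth surface with an orientation and a marked point on each boundary circle. A circle is \emph{outgoing} if its orientation is the induced one and \emph{incoming} otherwise. We call a surface \emph{bordered} if each component has a boundary. We call closed spheres and closed tori \emph{exceptional}.

To make sewing smooth, we fix parametrized collars. Diffeomorphisms preserve orientations and respect the collars near the boundary, and Riemannian metrics are the product metric near the boundary. In a family, this is required on a common neighborhood of the boundary. These conventions do not affect mapping classes.

An object $(\Sigma,X)$ of $\CSurf$ is an extended surface with a label in $\cA$ on each boundary circle. A morphism consists of a \emph{sewing} $s$, which glues some pairs of an incoming and an outgoing circle with equal labels, and a label-preserving mapping class $s\Sigma\to\Sigma'$. We abbreviate the central extension of this category \cite[Section~3.1]{SW} by
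\[ \cS:=\CSurfc . \]
The group $\mathbb{Z}$ acts freely on the morphism sets of $\cS$, and the orbits are the morphisms of $\CSurf$. Composition and disjoint union are equivariant in each variable.

We will also use the version of $\cS$ that remembers diffeomorphisms. Let $\cS_n$ have the same objects as $\cS$. A morphism consists of a sewing $s$, a continuous family of label-preserving diffeomorphisms $\phi_t:s\Sigma\to\Sigma'$ for $t\in\Delta^n$, and a lift of $(s,[\phi_t])$ to $\cS$. This defines a simplicial symmetric monoidal category $\cS_\bullet$ with homotopy category $\cS$.

A symmetric monoidal functor $M$ on such a surface category is \emph{linear in the labels} if each $M(\Sigma,-)$ is given as a multilinear functor on $\cA$, covariant in the outgoing and contravariant in the incoming labels. We require the monoidal structure maps and the images of all morphisms to be natural in the labels that remain and dinatural in those that are sewn.

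Let $\mathcal{D}$ be a differential graded category, possibly without units, and $N$ a bimodule over it. The \emph{homotopy coend} $\lint^{P\in\mathcal{D}}N(P,P)$ is the Hochschild complex, whose part of simplicial degree $p$ is
\[ \bigoplus_{P_0,\dots,P_p}\mathcal{D}(P_1,P_0)\otimes\dots\otimes\mathcal{D}(P_p,P_{p-1})\otimes N(P_0,P_p). \]
It preserves equivalences of bimodules. A dinatural family of maps $N(P,P)\to K$ defines a chain map $\lint^{P}N(P,P)\to K$ that vanishes for $p>0$. We call this map the \emph{zero extension}.

\subsection{Blocks with values in vector spaces}

Write $X_i^{\varepsilon_i}$ for $X_i$ if the $i$-th circle is outgoing and for $X_i^\vee$ if it is incoming. A \emph{marking without cuts} of a connected bordered surface of genus zero is an isotopy class of identifications with a standard sphere with numbered holes.

The following theorem is due to Lyubashenko \cite{Ly}. See \cite[Sections~2 and~3]{FS} for the construction based on \cite{BK}, and \cite{HR} for another one in characteristic zero.

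\begin{theorem}\label{thmlyu}
There is a symmetric monoidal functor $V$ from the bordered objects of $\cS$ to vector spaces. It is linear in the labels and has the following properties.
\begin{enumerate}
\item[\textup{(V1)}] A marking without cuts identifies $V(\Sigma,X)$ with $\cC(I,X_1^{\varepsilon_1}\otimes\dots\otimes X_n^{\varepsilon_n})$. In particular, the cylinder has the values $\cC(P,P')$, and the disc $D$ with incoming boundary has the values $\cC(P,I)$. Attaching cylinders induces the functoriality in the labels. The Dehn twist of the cylinder acts by the ribbon twist, and the generator of $\mathbb{Z}$ acts by a scalar.
\item[\textup{(V2)}] Let $s:\Sigma\to\Sigma'$ sew one pair of circles, where $\Sigma'$ is connected and bordered. To a component of $\Sigma$ of genus $g$, assign the tensor product of $\bF^{\otimes g}$ with the objects $X_i^{\varepsilon_i}$ on its unsewn circles. If $\Sigma$ has two components, with assigned objects $U$ and $U'$, there are natural isomorphisms
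\[ V(\Sigma,(X,P',P))\cong\cC(U^\vee,P)\otimes\cC(P',U'),\qquad V(\Sigma',X)\cong\cC(U^\vee,U') \]
under which $V(s)$ is composition. If $\Sigma$ is connected, with assigned object $U$, there are natural isomorphisms
\[ V(\Sigma,(X,P',P))\cong\cC(U^\vee,P\otimes P'^\vee),\qquad V(\Sigma',X)\cong\cC(U^\vee,\bF) \]
under which $V(s)$ is induced by the structure map $P\otimes P^\vee\to\bF$.
\end{enumerate}
\end{theorem}

A \emph{marking} $\Gamma$ of $\Sigma$ is an isotopy class of the following data: a system of $r\ge0$ cuts that decompose $\Sigma$ into bordered pieces of genus zero, and a marking without cuts of each piece. Let $\Sigma_\Gamma$ be the cut surface. By (V1), the \emph{marked block} of \cite[Section~2.2]{SW} is, up to normalization of simplicial chains,
\begin{equation}\label{eqnblock}
\block(X)=\lint^{P_1,\dots,P_r\in\cA}V(\Sigma_\Gamma,(X,P_1,P_1,\dots,P_r,P_r)).
\end{equation}

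\subsection{Excision for bordered surfaces}

\begin{proposition}\label{propbordered}
If $s:\Sigma\to\Sigma'$ sews one pair of circles and $\Sigma'$ is bordered, then the zero extension
\[ \lint^{P\in\cA}V(\Sigma,(X,P,P))\longrightarrow V(\Sigma',X) \]
is an equivalence.
\end{proposition}

\begin{proof}
We may assume that $\Sigma'$ is connected and use (V2). If $\Sigma$ has two components, then $U^\vee$ or $U'$ is projective, because some label remains. Inserting its identity gives an extra degeneracy for the augmented complex.

If $\Sigma$ is connected, then $U^\vee$ is projective. Put $N(P',P)=\cC(U^\vee,P\otimes P'^\vee)$. The homotopy coend computes $\operatorname{Tor}_*(\cA,N)$ over $\cA^{\mathrm{op}}\otimes\cA$. The diagonal bimodule $\cA$ has finite length. Since $k$ is algebraically closed, its composition factors have the form
\[ h=\cC(-,Y)\otimes\cC(Y',-) \]
with $Y$ and $Y'$ simple. A projective resolution $P_\bullet\to Y$ and an injective resolution $Y'\to J^\bullet$ give a resolution of $h$ by representable modules. By the Yoneda lemma,
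\[ \operatorname{Tor}_*(h,N)=H_*\,\cC\big(U^\vee,P_\bullet\otimes(J^\bullet)^\vee\big). \]
This vanishes in positive degrees, because $\otimes$ and $\cC(U^\vee,-)$ are exact. Hence so does $\operatorname{Tor}_*(\cA,N)$.

In degree zero we get the ordinary coend, which can be computed on a projective generator $P$. By exactness it equals $\cC(U^\vee,\bF')$, where $\bF'$ is the coequalizer of the two actions of $\operatorname{End}(P)$ on $P\otimes P^\vee$. A morphism $\bF'\to Y$ is the same as an $\operatorname{End}(P)$-equivariant morphism $P\to Y\otimes P$. By right exactness this is the same as a natural transformation $\mathrm{id}_\cC\to Y\otimes-$, that is, a morphism $\bF\to Y$. So the canonical map $\bF'\to\bF$ is an isomorphism.
\end{proof}

\section{The main result}

\subsection{The notion of a modular functor}

Let $M:\cS\to\Ch$ be symmetric monoidal. Its values on the cylinder form a differential graded category $\cZ_M$, possibly without units, called the \emph{cylinder category}. It acts on all values of $M$ by attaching a cylinder and shrinking it. The sewing maps are dinatural for this action, since the two ways of shrinking a cylinder in the sewn surface are isotopic.

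\begin{definition}\label{defmf}
Let $s:\Sigma\to\Sigma'$ sew one pair of circles. We say that $M$ satisfies \emph{excision} for $s$ if the maps $M(s)$ on simplicial degree zero extend to a quasi-isomorphism
\[ \lint^{P\in\cZ_M}M(\Sigma,(X,P,P))\longrightarrow M(\Sigma',X). \]
Excision is \emph{strict} if the zero extension is a quasi-isomorphism. We call $M$ a \emph{modular functor for $\cC$} if it satisfies excision for all $s$ and $\cZ_M$ is equivalent to $\cA$.
\end{definition}

In practice one can replace $\cZ_M$ by $\cA$.

\begin{lemma}\label{lemcylinder}
Suppose that $M$ is linear in the labels and that $H_*M\cong V$ on bordered surfaces, compatibly with all structure. Then the homotopy coends of $N=M(\Sigma,(X,-,-))$ over $\cZ_M$ and over $\cA$ are canonically equivalent. The equivalence respects the inclusions of simplicial degree zero and the zero extensions of $M(s)$.
\end{lemma}

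\begin{proof}
Linearity in the labels makes the sums $\cA(P,P')\oplus\cZ_M(P,P')$ into a differential graded category $\cZ^+$. It acts on $N$, and $M(s)$ is dinatural for it. We show that both inclusions $\cA\to\cZ^+\leftarrow\cZ_M$ induce equivalences of homotopy coends.

Filtering by simplicial degree, we may replace the categories and $N$ by their homology. By (V1), the inclusions become those of $\cA\otimes1$ and $\cA\otimes e$ into $\cA\otimes k[e]/(e^2-e)$, where $e$ acts as the identity on $H_*N$. The functor $e\mapsto1$ is a retraction for both. It induces an isomorphism on Hochschild homology by the K\"unneth formula, because $k[e]/(e^2-e)\cong k\times k$ is separable.
\end{proof}

\subsection{The modular functor of a modular category}

\begin{theorem}[Main Theorem]\label{thmmain}
There is a canonical modular functor $\mfc:\CSurfc\to\Ch$ for $\cC$. Excision is strict for every sewing that does not create an exceptional component. For every marking $\Gamma$ of $\Sigma$ there is a canonical equivalence
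\[ \block(X)\simeq\mfc(\Sigma,X). \]
\end{theorem}

We will deduce this from the following version, in which no surface is exceptional. By a functor $\cS_\bullet\to\Ch$ we mean a differential graded functor on the normalized chains of $\cS_\bullet$.

\begin{theorem}\label{thmdiff}
There is a canonical symmetric monoidal functor $F:\cS_\bullet\to\Ch$, linear in the labels, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] On bordered surfaces there is a monoidal natural equivalence $F\to V$.
\item[\textup{(ii)}] For every sewing $\Sigma\to\Sigma'$ of one pair of circles, the zero extension $\lint^{P\in\cA}F(\Sigma,(X,P,P))\to F(\Sigma',X)$ is an equivalence.
\item[\textup{(iii)}] For every marking $\Gamma$ there is a canonical equivalence $\block(X)\simeq F(\Sigma,X)$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Sections~\ref{secpins} and~\ref{secconstruction}.

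\begin{remark}[Hochschild complexes]
Apply (i) and (ii) to a non-separating cut in the closed surface $\Sigma_{g+1}$ of genus $g+1$. This identifies $F(\Sigma_{g+1})$ with the Hochschild complex $\lint^{P\in\cA}\cC(P,P\otimes\bF^{\otimes g})$, which therefore carries a homotopy coherent projective action of $\operatorname{Diff}(\Sigma_{g+1})$. For $g\ge1$ this is the same as an action of the mapping class group. For $g=0$ one can restrict it to the linear diffeomorphisms $\operatorname{SL}(2,\mathbb{Z})$ of the torus.
\end{remark}

\subsection{The sphere and the torus}

The next example shows that neither exception in Theorem~\ref{thmmain} can be removed. It is not used in the proof.

Let $k$ have characteristic two, and let $G=\{1,g\}$. The Drinfeld double of $G$ is the commutative algebra $A=k[G]\times k[G]$, where the counit factors through the first factor. Its usual ribbon element is $(1,g)$. Multiplication by the central grouplike involution $(g,g)$ gives another ribbon element $\theta=(g,1)$. Let $\cC$ be the modular category of finite-dimensional $A$-modules with the twist $\theta$.

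\begin{proposition}\label{propsharp}
For this category, let $M:\cS\to\Ch$ be any symmetric monoidal functor.
\begin{enumerate}
\item[\textup{(a)}] If $\cZ_M$ is equivalent to $\cA$, then strict excision fails for the sewing of a cylinder to a torus.
\item[\textup{(b)}] If $H_*M\cong V$ on bordered surfaces, then it also fails for the sewing of two discs to a sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases the category and the bimodule have homology only in degree zero, so the homotopy coend computes ordinary Hochschild homology of $A$. It suffices to find a cycle of pure simplicial degree one with non-zero class, because the zero extension kills it. Choose $0$-cycles $u,v\in\cZ_M(A,A)$ that represent $1$ and $\theta$.

(a) The chain $u\otimes v+v\otimes u$ is a cycle. Its class in $HH_1(A)=\Omega^1_{A/k}$ is $d\theta=(dg,0)$. This is non-zero, since $\Omega^1_{k[G]/k}$ is free on $dg$ in characteristic two.

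(b) Let $m$ be a $0$-cycle that generates the homology $\cC(I,A)\otimes\cC(A,I)\cong k$ assigned to the two discs. Let $\tau$ be the Dehn twist of the cylinder, lifted to $\cS$ so that it becomes the identity when both ends are capped. Since $\mathbb{Z}$ acts freely, it already becomes the identity when either end is capped. Both faces of $(\tau u-u)\otimes m$ therefore vanish. The class of this cycle in $HH_1(A;k)=\mathfrak{m}/\mathfrak{m}^2$, where $\mathfrak{m}$ is the augmentation ideal, is $\theta-1=(g-1,0)$. This is non-zero, since $\mathfrak{m}^2=0\times k[G]$.
\end{proof}

\section{Configurations of points}\label{secpins}

A \emph{pin} on $\Sigma$ is an interior point together with a tangent ray. A \emph{configuration} is a finite set of pins at distinct points that meets every component of $\Sigma$. The space of configurations is the disjoint union of the usual spaces of configurations of fixed cardinality.

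\subsection{Pinned blocks}

Let $\Spin$ be the category of triples $(\Sigma,X,S)$, where $S$ is a configuration. A morphism $(\Sigma,X,S)\to(\Sigma',X',S')$ consists of
\begin{itemize}
\item a sewing $s$,
\item a label-preserving diffeomorphism $\phi:s\Sigma\to\Sigma'$ with $\phi(S)\supseteq S'$, up to isotopy through such diffeomorphisms,
\item a lift $f$ of $(s,[\phi])$ to $\cS$.
\end{itemize}
We think of the pins in $R=S\setminus\phi^{-1}(S')$ as being forgotten.

For each pair $(\Sigma,S)$, choose disjoint orientation-preserving embeddings of the disc $D$, one for each pin, that take the origin and the positive real direction to that pin. Let $\Sigma_S$ be the complement of the open discs, with the new circles outgoing. It is bordered. Also choose a lift to $\cS$
\[ c_S:\Sigma_S\sqcup(S\times D)\longrightarrow\Sigma \]
of the morphism that puts the discs back. Let $\epsilon:Q\to I$ be the minimal projective resolution of the unit, and define the \emph{pinned block}
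\[ W(\Sigma,X,S):=V(\Sigma_S,(X,Q,\dots,Q))\in\Ch . \]
To \emph{cap} a circle labeled by $Q$ means to sew in the vector $\epsilon\in\cC(Q_0,I)=V(D,Q_0)$ on $Q_0$, and to use the zero map on $Q_i$ for $i>0$. By dinaturality this is a chain map.

\begin{proposition}\label{proppinned}
The pinned blocks form a symmetric monoidal functor $W:\Spin\to\Ch$ that is linear in the labels and has invertible structure maps. It takes every morphism with trivial sewing to an equivalence. For bordered $\Sigma$, capping all new circles gives a monoidal natural equivalence $W(\Sigma,X,S)\to V(\Sigma,X)$.
\end{proposition}

\begin{proof}
The space of disc embeddings with prescribed pins is contractible. By isotopy extension, a morphism of $\Spin$ therefore has a representative $\phi$ that matches the discs around $\phi^{-1}(S')$ with those around $S'$, and this representative is unique up to isotopy relative to these discs. It gives a well-defined morphism
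\[ \hat f:\Sigma_S\sqcup(R\times D)\longrightarrow\Sigma'_{S'} \]
in $\CSurf$, for any labeling of the discs. Since $\mathbb{Z}$ acts freely and transitively on the lifts of $\hat f$, exactly one lift satisfies
\begin{equation}\label{eqnlift}
c_{S'}\circ(\hat f\sqcup\mathrm{id}_{S'\times D})=f\circ c_S
\end{equation}
in $\cS$. Define $W$ on the morphism by applying $V(\hat f)$, with the circles in $R$ capped.

By uniqueness of the lift, this rule respects composition and disjoint unions. Applied to identities, it also identifies the complexes obtained from different choices of discs and of $c_S$. Linearity in the labels is inherited from $V$. The map $W\to V$ is given by $V(c_S)$ with all new circles capped, and it is natural by \eqref{eqnlift}.

Up to isomorphism, each map claimed to be an equivalence is a composite of maps that cap one circle while another circle remains in the same component. Fix the degrees of the other copies of $Q$. By (V2), such a map is then given on that component by
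\[ \cC(U^\vee,\epsilon):\cC(U^\vee,Q)\longrightarrow\cC(U^\vee,I) \]
with $U^\vee$ projective. This is an equivalence. It remains one after totalization, because all degrees are non-negative.
\end{proof}

A path of configurations from $S$ to $S'$ extends to an ambient isotopy $\psi_t$ with $\psi_0=\mathrm{id}$. The diffeomorphism $\psi_1$, together with the lift $\mathrm{id}\in\cS$, defines an isomorphism $(\Sigma,X,S)\to(\Sigma,X,S')$ in $\Spin$, which we call \emph{transport}. By the parametrized isotopy extension theorem, transport depends only on the homotopy class of the path. It respects concatenation and commutes with forgetting pins.

\subsection{A contractible space of configurations}

Let $\mathrm{Fl}_p(\Sigma)$ be the space of flags $S_0\supseteq\dots\supseteq S_p$ of configurations, topologized as a finite covering of the space of all $S_0$. Omitting and repeating terms makes $\mathrm{Fl}_\bullet(\Sigma)$ a simplicial space.

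\begin{definition}
An $n$-simplex of the simplicial set $E(\Sigma)$ is a continuous family of flags
\[ S_0(t)\supseteq\dots\supseteq S_n(t),\qquad t\in\Delta^n, \]
together with a continuous family of Riemannian metrics on $\Sigma$ over $\Delta^n$. Simplicial operators act both on the terms of the flag and on $\Delta^n$.
\end{definition}

The metrics serve only to make a group action free in Section~\ref{secdescent}. We have $E(\Sigma\sqcup\Sigma')=E(\Sigma)\times E(\Sigma')$. Configurations and metrics can be pushed forward along sewings and diffeomorphisms, so $E_n$ is a symmetric monoidal functor on $\cS_n$.

\begin{theorem}\label{thmcontractible}
For every extended surface $\Sigma$, the simplicial set $E(\Sigma)$ is contractible.
\end{theorem}

\begin{proof}
We may assume that $\Sigma$ is connected. The metrics form a convex set, so we may omit them. What remains is the diagonal $K$ of the bisimplicial set $\operatorname{Sing}_q\mathrm{Fl}_p(\Sigma)$.

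Fix an infinite set $T$ of pins at distinct points. Let $\mathcal{T}$ be the poset of its finite non-empty subsets under reverse inclusion. It is closed under unions, so its nerve $N\mathcal{T}$ is contractible. We say that a family of flags \emph{avoids} a set of pins if no pin of $S_0(t)$ ever lies at the same point as one of them. Let $L_{p,q,r}$ be the set of pairs
\[ \big(\sigma\in\operatorname{Sing}_q\mathrm{Fl}_p(\Sigma),\ (J_0\supseteq\dots\supseteq J_r)\in N_r\mathcal{T}\big) \]
such that $\sigma$ avoids $J_0$. Let $L$ be the diagonal of this trisimplicial set. We show that the projection $\pi:L\to K$ is both a weak equivalence and null-homotopic, which proves the theorem.

For fixed $p$ and $q$, the fiber over $\sigma$ is the nerve of the poset of finite non-empty subsets of $T$ that $\sigma$ avoids. It is contractible if $\sigma$ avoids some $y\in T$, and empty otherwise. For fixed $p$, the projection is therefore a weak equivalence onto the subcomplex of singular simplices that lie in one of the open sets
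\[ O_y=\{\text{flags that avoid }y\}\subset\mathrm{Fl}_p(\Sigma),\qquad y\in T. \]
These sets cover $\mathrm{Fl}_p(\Sigma)$, because configurations are finite. The singular simplices subordinate to an open cover form a weakly equivalent subcomplex of the singular complex \cite[Section~A.3]{Lu}. So the projection is a weak equivalence for each $p$, and hence so is $\pi$.

On $L$ we can form the unions $S_i(t)\cup J_i$. These are again continuous families of flags, so they define a map $L\to K$. The inclusions
\[ S_i(t)\ \subseteq\ S_i(t)\cup J_i\ \supseteq\ J_i \]
give simplicial homotopies from this map to $\pi$ and to the composite $L\to N\mathcal{T}\to K$. Explicitly, use the unions for an initial segment of the indices $i$ and the smaller sets for the remaining indices. Since $N\mathcal{T}$ is contractible, $\pi$ is null-homotopic.
\end{proof}

\section{Construction of the modular functor}\label{secconstruction}

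\subsection{Chains with coefficients in pinned blocks}

Let $v_0,\dots,v_n$ be the vertices of $\Delta^n$. For $\sigma\in E_n(\Sigma)$ put $\sigma(i)=(\Sigma,X,S_i(v_i))$. For $i\le j$, define a morphism $\sigma(i)\to\sigma(j)$ by transporting $S_i$ along the edge from $v_i$ to $v_j$ and then forgetting the pins outside $S_j$. Since $\Delta^n$ is simply connected, this defines a functor $[n]\to\Spin$. We obtain a simplicial chain complex
\[ F_n(\Sigma,X):=\bigoplus_{\sigma\in E_n(\Sigma)}W(\sigma(0)). \]
An operator $\alpha:[m]\to[n]$ maps the summand of $\sigma$ to that of $\alpha^*\sigma$ by $W(\sigma(0)\to\sigma(\alpha(0)))$. Let $F(\Sigma,X)$ be the normalized total complex.

A morphism $f$ of $\cS_n$, with sewing $s$ and diffeomorphisms $\phi_t$, gives morphisms $f(i):\sigma(i)\to(f\sigma)(i)$ in $\Spin$ by evaluation at $v_i$. These are natural in $i\in[n]$. Indeed, if $\psi_t$ transports $S_i$ along an edge that starts at $v_i$, then $\phi_t\circ(s\psi_t)\circ\phi_{v_i}^{-1}$ transports its image. Let $f$ map the summand of $\sigma$ to that of $f\sigma$ by $W(f(0))$. This defines functors
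\[ F_n:\cS_n\longrightarrow\Ch \]
that commute with the simplicial operators. They are symmetric monoidal with invertible structure maps, because $E_n$ and $W$ are, and they are linear in the labels. By the Eilenberg-Zilber shuffle map, $F$ becomes a symmetric monoidal functor $\cS_\bullet\to\Ch$.

\begin{proposition}\label{propvertex}
For every vertex of $E(\Sigma)$, with configuration $S$, the inclusion $W(\Sigma,X,S)\to F(\Sigma,X)$ is an equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{proppinned}, each $H_qW$ is a local system on $E(\Sigma)$. The filtration by simplicial degree gives a first quadrant spectral sequence
\[ H_p(E(\Sigma);H_qW)\Longrightarrow H_{p+q}F(\Sigma,X). \]
By Theorem~\ref{thmcontractible}, the left hand side vanishes for $p>0$ and is the fiber at the given vertex for $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdiff}]
(i) The morphisms $\sigma(i)\to\sigma(j)$ lie over the identity in $\cS$. The maps $W\to V$ therefore assemble to a monoidal natural transformation from $F_\bullet$ to the constant simplicial object $V$. It is an equivalence by Propositions~\ref{proppinned} and~\ref{propvertex}.

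(ii) Choose a vertex of $E(\Sigma)$, with configuration $S$. Together with its image in $E(\Sigma')$, it gives a commutative square whose horizontal maps are the zero extensions:
\[
\begin{tikzcd}
\lint^{P\in\cA}V(\Sigma_S,(X,P,P,Q,\dots,Q))\ar[r]\ar[d] & V(\Sigma'_S,(X,Q,\dots,Q))\ar[d]\\
\lint^{P\in\cA}F(\Sigma,(X,P,P))\ar[r] & F(\Sigma',X).
\end{tikzcd}
\]
The vertical maps are equivalences by Proposition~\ref{propvertex}. The surface $\Sigma'_S$ is bordered, so Proposition~\ref{propbordered} applies to the upper map in each multidegree of the copies of $Q$. Hence the upper map is an equivalence, and so is the lower one.

(iii) Apply (i) to the cut surface in \eqref{eqnblock}, and apply (ii) once for each cut. This gives
\[ \block(X)\xleftarrow{\ \simeq\ }\lint^{P_1,\dots,P_r\in\cA}F(\Sigma_\Gamma,(X,P_1,P_1,\dots,P_r,P_r))\xrightarrow{\ \simeq\ }F(\Sigma,X). \]
The right map is the zero extension of the sewing $\Sigma_\Gamma\to\Sigma$, so it does not depend on the order of the cuts. Isotopic representatives of $\Gamma$ give the same equivalence, since $F$ takes isotopies to chain homotopies.
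\end{proof}

\begin{remark}
Minimality of $Q$ plays no role. A comparison map between two projective resolutions of $I$ is a homotopy equivalence, so it induces monoidal natural equivalences between the resulting functors $W$ and between the resulting functors $F$.
\end{remark}

\subsection{Descent to mapping classes}\label{secdescent}

Let $G_n(\Sigma)$ be the group of automorphisms of $(\Sigma,X)$ in $\cS_n$ that lie over the identity in $\cS$. Thus $G_\bullet(\Sigma)$ is the identity component of the group of diffeomorphisms fixing a neighborhood of the boundary. We use the theorem of Earle and Eells, with its extension to surfaces with boundary \cite{EE,ES,Gr}: \emph{if $\Sigma$ has no exceptional component, then $G_\bullet(\Sigma)$ is contractible.}

The functor $\cS_n\to\cS$ is full. Two morphisms into $\Sigma'$ have the same image exactly when they differ by an element of $G_n(\Sigma')$. Moreover, $G_n$ takes disjoint unions to products. The coinvariants
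\[ \bar F_n(\Sigma,X):=F_n(\Sigma,X)_{G_n(\Sigma)} \]
therefore form a symmetric monoidal functor $\bar F_\bullet$ from $\cS$ to simplicial chain complexes. It is linear in the labels and has invertible structure maps. The map to $V$ factors through it. Let $\bar F$ be its normalized total complex.

\begin{lemma}\label{lemdescent}
If $\Sigma$ has no exceptional component, then $F(\Sigma,X)\to\bar F(\Sigma,X)$ is an equivalence.
\end{lemma}

\begin{proof}
An element of $G_n(\Sigma)$ that fixes a simplex of $E(\Sigma)$ consists of isometries isotopic to the identity. On a component with boundary, such an isometry fixes an open set, so it is trivial. On a closed component, a non-trivial orientation-preserving isometry has only isolated fixed points of index one. This is impossible, because the Lefschetz number equals the negative number $2-2g$. Hence $G_n(\Sigma)$ acts freely on $E_n(\Sigma)$, and $F_n(\Sigma,X)$ is a complex of free $k[G_n(\Sigma)]$-modules.

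Consider the bar construction $B_{p,n}=k[G_n(\Sigma)^p]\otimes F_n(\Sigma,X)$, with total complex $B$. By freeness, $B\to\bar F(\Sigma,X)$ is an equivalence. Since $G_\bullet(\Sigma)$ is contractible, the degeneracy $B_{0,\bullet}\to B_{p,\bullet}$ is an equivalence for every $p$. So $F(\Sigma,X)\to B$ is an equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
\emph{The functor.} We modify $\bar F_\bullet$ on the exceptional surfaces. To an exceptional surface $\Sigma'$, assign the constant simplicial object $H_*F(\Sigma')$ with zero differential. To any other connected surface assign its value under $\bar F_\bullet$, and to a disjoint union assign the tensor product.

Every morphism is a disjoint union of morphisms with connected target, uniquely up to the action of $\mathbb{Z}$, which is by the same scalar on every factor. It therefore suffices to define the functor on a morphism $\Sigma\to\Sigma'$ with $\Sigma'$ connected. If $\Sigma'$ is not exceptional, then $\Sigma$ has no exceptional component, and we use $\bar F_\bullet$. If $\Sigma'$ is exceptional, then either the morphism is invertible and we use its action on $H_*F$, or $\Sigma$ is bordered and we use
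\[ \bar F_\bullet(\Sigma,X)\longrightarrow V(\Sigma,X)\cong H_0F(\Sigma,X)\longrightarrow H_0F(\Sigma'). \]
These rules respect composition, because $\bar F_\bullet\to V$ is natural and $H_*F$ is a functor on $\cS$. Taking normalized total complexes gives a symmetric monoidal functor $\mfc:\cS\to\Ch$ that is linear in the labels.

\emph{Its values.} By Lemma~\ref{lemdescent} and the K\"unneth formula, $H_*\mfc\cong H_*F$ as symmetric monoidal functors. Over a field, a map on homology is induced by a chain map that is unique up to homotopy. So $F(\Sigma,X)$ and $\mfc(\Sigma,X)$ are canonically equivalent; without exceptional components, the equivalence is the quotient map. Theorem~\ref{thmdiff}(iii) now gives the comparison with marked blocks. By Theorem~\ref{thmdiff}(i), the map $\mfc\to V$ is an equivalence on bordered surfaces. On cylinders it gives $\cZ_{\mfc}\simeq\cA$.

\emph{Excision.} Chain homotopies extend along injective chain maps over a field. Hence the sewing maps extend to a quasi-isomorphism as soon as they extend to an isomorphism on homology. Both excision and strict excision are thus conditions on homology, and by the K\"unneth formula we may discard the components not involved in the sewing $s:\Sigma\to\Sigma'$. Then $\Sigma$ is bordered and $\Sigma'$ is connected. Lemma~\ref{lemcylinder}, Lemma~\ref{lemdescent} and Theorem~\ref{thmdiff}(ii) give canonical equivalences
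\begin{align*}
\lint^{P\in\cZ_{\mfc}}\mfc(\Sigma,(X,P,P))&\simeq\lint^{P\in\cA}\mfc(\Sigma,(X,P,P))\\
&\simeq\lint^{P\in\cA}F(\Sigma,(X,P,P))\simeq F(\Sigma',X)\simeq\mfc(\Sigma',X).
\end{align*}
On homology their composite extends the sewing maps, which proves excision. If $\Sigma'$ is not exceptional, then the composite is the zero extension, because $F\to\bar F$ commutes strictly with $s$. So in that case excision is strict.
\end{proof}

\end{document}
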